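# The Splitting Number of a Supercompact Cardinal Can Be Singular

Claude

*Autonomous unpublished manuscript*

**Abstract:** Ben-Neria and Gitik asked whether the splitting number $\mathfrak s(\kappa)$ of a regular uncountable cardinal $\kappa$ can be singular. We show that it can be any prescribed singular cardinal above $\kappa$, of any cofinality, while $\kappa$ is supercompact. For instance, $\mathfrak s(\kappa)=\kappa^{+\omega}$ is consistent, although $\mathfrak s(\omega)$ always has uncountable cofinality. The proof adapts Apter and Shelah's method of destroying measurability in such a way that it can be restored without adding subsets of $\kappa$.

## §0 Introduction and Preliminaries

Let $\kappa$ be regular. A set $A\subseteq\kappa$ *splits* $X\in[\kappa]^\kappa$ if both $X\cap A$ and $X-A$ have size $\kappa$. The *splitting number* $\mathfrak s(\kappa)$ is the least size of a family such that every $X\in[\kappa]^\kappa$ is split by one of its members. For uncountable $\kappa$, this number is tied to large cardinals. We have $\mathfrak s(\kappa)>\kappa$ iff $\kappa$ is weakly compact (Suzuki [Su]), and $\mathfrak s(\kappa)>\kappa^+$ requires an inner model with a measurable cardinal of high Mitchell order (Zapletal [Z]). Raghavan and Shelah [RS] proved that $\mathfrak s(\kappa)$ is at most the bounding number $\mathfrak b(\kappa)$. The basic consistency result is due to Kamo (see [Z] and [BG]).

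**Theorem.** *Relative to a supercompact cardinal $\kappa$, $\mathfrak s(\kappa)$ can be any prescribed regular cardinal above $\kappa$.*

Ben-Neria and Gitik [BG] obtained $\mathfrak s(\kappa)=\lambda$ from $o(\kappa)=\lambda$, for regular $\lambda>\kappa^+$ other than successors of singular cardinals of small cofinality. They asked whether $\mathfrak s(\kappa)$ can be singular. For $\kappa=\omega$, the corresponding problem was solved positively by Dow and Shelah [DS]. (The recent paper [U] concerns a different matter, the splitting number *of* a singular cardinal.)

We answer the question using an idea of Apter and Shelah [AS2], which has its origins in [AS1] and in Kunen's work [Ku]. They use three partial orderings. The first adds a combinatorial object whose small pieces are trivial. The second uses this object to add subsets of $\kappa$ which no measure can decide. The third trivializes the object, and so restores the large cardinal without adding subsets of $\kappa$. The last step cannot stop a family from being splitting. We may therefore fix the value of $\mathfrak s(\kappa)$ while $\kappa$ is not measurable, and restore supercompactness afterwards.

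Our hypothesis will be the following.

> $(*)$ GCH holds, $\kappa$ is supercompact, $\kappa^+<\lambda\le\theta$ are cardinals, $\theta$ is regular, and $\lambda$ is not the successor of a cardinal of cofinality $<\kappa$.

Every singular $\lambda>\kappa$ is allowed in $(*)$.

**Theorem 1.** *Assume $(*)$ and $\mathrm{cof}(\lambda)\ne\kappa$. Then some generic extension, preserving cardinals and cofinalities $\ge\kappa$, satisfies "$\kappa$ is supercompact, $\mathfrak s(\kappa)=\lambda$, and $\mathfrak b(\kappa)=2^\kappa=\theta$".*

**Theorem 2.** *The same conclusion follows from $(*)$ when $\mathrm{cof}(\lambda)=\kappa$.*

A family of subsets of $\kappa$ has the *strong intersection property* (SIP) if any fewer than $\kappa$ of its members have unbounded intersection. Write $A^1=A$ and $A^0=\kappa-A$. Call $F\subseteq\mathcal P(\kappa)$ *measured* if $\{A^{u(A)}:A\in F\}$ has the SIP for some $u:F\to2$. Equivalently, some uniform $\kappa$-complete filter decides every member of $F$.

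**Theorem 3.** *Assume $(*)$. Then some generic extension, preserving cardinals and cofinalities $\ge\kappa$, satisfies "$\lambda$ is the least size of a family of subsets of $\kappa$ which is not measured, $\mathfrak s(\kappa)=\lambda$, $2^\kappa=\theta$, and every family of size $<\theta$ with the SIP has a pseudo-intersection".*

Some comments on these theorems may be helpful. They show that there is no restriction on the cofinality of $\mathfrak s(\kappa)$, even for supercompact $\kappa$. They also give $\kappa^+<\mathfrak s(\kappa)<\mathfrak b(\kappa)$. The configuration $\kappa^+=\mathfrak s(\kappa)<\mathfrak b(\kappa)$ was obtained by Bağ and Fischer [BF]. Theorem 3 is related to the work of Schanker [Sc] and of Cody, Gitik, Hamkins and Schanker [CGHS] on non-measurable cardinals at which all small families are measured. The new feature is that the first failure can occur at a singular cardinal.

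The object used in [AS2] is a ladder system on a non-reflecting stationary subset of $\lambda$, which requires $\lambda$ to be regular. We replace it by a generic system of constraints, added together with a solution on each set of size $<\lambda$. This is similar in spirit to Komjáth's example [Ko] of incompactness for chromatic numbers at $\aleph_{\omega_1}$.

Section 1 introduces the partial orderings. Section 2 proves Theorem 1, and Section 3 proves Theorems 2 and 3. Section 4 discusses the remaining values of $\lambda$ and two questions.

We end this section with our conventions. As in [AS2], $q\ge p$ means that $q$ is the stronger condition. A partial ordering is *$\nu$-directed closed* if each directed subset of size $<\nu$ has an upper bound. It is *$<\nu$-closed* if each increasing sequence of length $<\nu$ has one. It is *$\chi$-strategically closed* if the player who moves at even and limit stages can always continue an increasing sequence to length $\chi+1$. It is *$<\kappa$-strategically closed* if this holds for all $\chi<\kappa$.

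A *projection* is an order preserving map $\pi:P^+\to P^0$ with dense range such that whenever $q\ge\pi(x)$, some $y\ge x$ has $\pi(y)\ge q$. The image of a generic $G^+\subseteq P^+$ then generates a generic $G^0\subseteq P^0$. Any chain condition of $P^+$ passes to $P^0$. If $P^+$ is $<\kappa$-closed, then $P^0$ is $<\kappa$-strategically closed, since one can play the images of an increasing sequence in $P^+$.

A *pseudo-intersection* of $F$ is an $X\in[\kappa]^\kappa$ with $X-A$ bounded for every $A\in F$. Standard facts on iterations and on lifting embeddings can be found in [Cu].

## §1 The Forcing Conditions

In this section, $\kappa$ is inaccessible in $V$, GCH holds at and above $\kappa$, and $\lambda,\theta$ are as in $(*)$. Let $J=([\lambda]^{<\lambda})^V$, so that $|J|\le\theta$. Put
$$\gamma=\begin{cases}\mathrm{cof}(\lambda)&\text{if }\mathrm{cof}(\lambda)<\kappa,\\ \omega&\text{otherwise.}\end{cases}$$

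A *constraint* is a function $c:e\to2$ with $e\in[\lambda]^\gamma$. A set $E$ of constraints is *hereditary* if it is closed under restrictions to sets of size $\gamma$. We write $E|w=\{c\in E:\mathrm{dom}(c)\subseteq w\}$.

We will need two notions of satisfying a constraint, so we isolate what they have in common. A *scheme* consists of a cardinal $\nu\in\{\kappa,\kappa^+\}$, nonempty sets $\Sigma_\alpha$ of size $<\nu$ for $\alpha<\lambda$, and a relation "$t$ obeys $c$". Here $c$ is a constraint and $t$ is an *assignment*, that is, a partial function on $\lambda$ with $t(\alpha)\in\Sigma_\alpha$. We require:

**(a)** If $|\mathrm{dom}(t)\cap\mathrm{dom}(c)|<\gamma$, then $t$ obeys $c$. Otherwise, $t$ obeys $c$ iff $t$ obeys $c|\mathrm{dom}(t)$.

**(b)** If $t_0$ and $t_1$ obey $c$, then so does every assignment $t\subseteq t_0\cup t_1$.

We say $t$ obeys $E$ if it obeys every member of $E$. From (a) we get:

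**(c)** If $E$ is hereditary, $\mathrm{dom}(t)\subseteq w$, and $t$ obeys $E|w$, then $t$ obeys $E$.

The main example is the *binary scheme* $\mathrm{bin}(\nu)$. Here $\Sigma_\alpha=2$, and $t$ obeys $c$ iff they disagree at fewer than $\gamma$ points of their common domain. For functions into $2$, in any model, "obeys" will always have this meaning.

Fix a scheme $\sigma$. The partial ordering $B^0=B^0_\sigma$ consists of all $p=\langle w,E,\mathcal Y,\langle b_Y:Y\in\mathcal Y\rangle\rangle$ with the following properties.

1. $w\in[\lambda]^{<\nu}$.
2. $E$ is a hereditary set of constraints whose domains are contained in $w$.
3. $\mathcal Y\in[J]^{<\nu}$.
4. Each $b_Y$ is an assignment with domain $w\cap Y$ which obeys $E$.
5. Some assignment with domain $w$ obeys $E$. Any such assignment is called a *solution* of $p$.

We let $p\le q$ iff $w_p\subseteq w_q$, $E_p=E_q|w_p$, $\mathcal Y_p\subseteq\mathcal Y_q$, and $b^p_Y\subseteq b^q_Y$ for all $Y\in\mathcal Y_p$.

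The partial ordering $B^+=B^+_\sigma$ consists of the pairs $\langle p,t\rangle$ such that $t$ is a solution of $p$. It is ordered by extension in both coordinates. Both orderings have size at most $\theta$.

**Lemma 1.** *Let $p\in B^0$.*

1. *We may extend $p$ by adding $<\nu$ points to $w_p$, leaving $E_p$ and $\mathcal Y_p$ unchanged. The values $b_Y(\alpha)\in\Sigma_\alpha$ at the new points may be prescribed. We may also extend $p$ by adding $<\nu$ members of $J$ to $\mathcal Y_p$, leaving $w_p$ and $E_p$ unchanged.*
2. *If $q\ge p$, each solution of $p$ extends to a solution of $q$, whose value at one point of $w_q-w_p$ may be prescribed. In particular, $\langle p,t\rangle\mapsto p$ is a projection.*
3. *The coordinatewise union of a directed set of $<\nu$ conditions of $B^0$ satisfies clauses 1–4. If it has a solution, it is an upper bound. Coordinatewise unions witness that $B^+$ is $\nu$-directed closed.*
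4. *For $Y\subseteq\lambda$, let $p|Y=\langle w_p\cap Y,\,E_p|Y,\,\mathcal Y_p,\,\langle b^p_{Y'}|Y:Y'\in\mathcal Y_p\rangle\rangle$. This is a condition, and $p|Y\le p$. If $q\le p$ and $w_q\subseteq Y$, then $q\le p|Y$.*

**Proof of Lemma 1:** For 1, an assignment on the new points obeys $E_p$ by (a). By (b), it may be adjoined to any assignment obeying $E_p$ whose domain is contained in $w_p$. For a new set $Y$, let $b_Y=t|Y$, where $t$ is a solution of $p$.

For 2, let $t$ and $t'$ be solutions of $p$ and $q$. By (c), $t$ obeys $E_q$. By (b), so does $t\cup t'|(w_q-w_p)$. By (a) and (b), one value may be changed.

For 3, let $w,E,\mathcal Y,b_Y$ be the unions. By directedness, $\mathrm{dom}(b_Y)=w\cap Y$, and $E|w_q=E_q$ for each $q$ in the directed set. Given $c\in E$ and $Y\in\mathcal Y$, choose such a $q$ with $c\in E_q$ and $Y\in\mathcal Y_q$. Then $b^q_Y$ obeys $c$, and the rest of $b_Y$ has domain disjoint from $\mathrm{dom}(c)$. Hence $b_Y$ obeys $c$. For a directed subset of $B^+$, the same argument shows that the union of the second coordinates is a solution.

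Part 4 follows from (b) and the definitions. □ Lemma 1

A generic $G\subseteq B^0$ yields a hereditary set $E=\bigcup_{p\in G}E_p$, with $E|w_p=E_p$ for $p\in G$. For each $Y\in J$, it also yields an assignment $b_Y=\bigcup\{b^p_Y:p\in G,\ Y\in\mathcal Y_p\}$ with domain $Y$. If $p\in G$ and $w_p\subseteq Y$, then $b_Y|w_p$ lies in $V$ and is a solution of $p$. To see this, extend $p$ to some $q\in G$ with $Y\in\mathcal Y_q$.

**Lemma 2.** *Among any $\nu^+$ elements of $B^+$ there are two, $\langle p_1,t_1\rangle$ and $\langle p_2,t_2\rangle$, having a common extension $\langle p,t\rangle$ with $E_p=E_{p_1}\cup E_{p_2}$. This remains true in any generic extension with no new $\nu$-sequences of ordinals.*

**Proof of Lemma 2:** In each of these models, $\nu^{<\nu}=\nu$. We may thus assume that the sets $w_p$ form a $\Delta$-system with root $w^*$, and that the sets $\mathcal Y_p$ form one with root $\mathcal Y^*$. There are $<\nu$ constraints with domain contained in $w^*$. So there are at most $\nu$ possibilities for
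$$\langle E_p|w^*,\ t|w^*,\ \langle b^p_Y|w^*:Y\in\mathcal Y^*\rangle\rangle.$$
Choose two conditions which give the same value, and index their components by $1$ and $2$.

Let $w$, $E$, $\mathcal Y$ and $t$ be the unions of the corresponding components. For $Y\in\mathcal Y^*$, put $b_Y=b^1_Y\cup b^2_Y$. For $Y\in\mathcal Y_1-\mathcal Y^*$, put
$$b_Y=b^1_Y\cup t_2|((w_2-w_1)\cap Y),$$
and define $b_Y$ symmetrically for $Y\in\mathcal Y_2-\mathcal Y^*$.

The set $E$ is hereditary, and $E|w_i=E_i$ for $i=1,2$. By (c), each $t_i$ and each $b^i_Y$ obeys $E$. By (b), so do $t$ and each $b_Y$. This gives the required extension. □ Lemma 2

The rest of the construction depends only on the following properties. Let $\pi:P^+\to P^0$ be a projection, and let $\dot E$ be a $P^0$-name for a set of constraints. Call $\langle P^0,P^+,\pi,\dot E\rangle$ *suitable* if the following hold, for all choices of generic objects.

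**(S1)** Both orderings have size $\le\theta$. The ordering $P^+$ is $\kappa$-directed closed, is $\kappa^{++}$-c.c., and preserves cofinalities.

**(S2)** $V[G^0]$ and $V[G^+]$ have the same $\kappa$-sequences of ordinals.

**(S3)** Suppose $X\in V$ is a subset of $P^0$ of size $<\lambda$. Then in $V[G^0]$ there is a directed $D\subseteq P^+$ such that each $p\in G^0\cap X$ satisfies $p\le\pi(x)$ for some $x\in D$.

**(S4)** In $V[G^0]$, for each $v\in[\lambda]^{<\kappa}$, some $t:v\to2$ obeys $E$.

**(S5)** In no extension of $V[G^0]$ by $<\kappa$-closed forcing is there an $h:\lambda\to2$ which obeys $E$.

Here $P^0$ takes the place of the first of Apter and Shelah's orderings, and the quotient $P^+/G^0$ takes the place of the third. Property (S3) says that the effect of this quotient on any small part of $P^0$ is already available in $V[G^0]$.

**Lemma 3.** *Suppose $\mathrm{cof}(\lambda)\ne\kappa$. Then $P^0=B^0_{\mathrm{bin}(\kappa^+)}$ and $P^+=B^+_{\mathrm{bin}(\kappa^+)}$, with the projection of Lemma 1 and the generic set $E$, are suitable.*

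**Proof of Lemma 3:** By Lemmas 1 and 2, $P^+$ is $\kappa^+$-directed closed and $\kappa^{++}$-c.c. This gives (S1) and (S2).

For (S3), let $Y=\bigcup_{p\in X}w_p\in J$, and put
$$D=\{\langle p,b_Y|w_p\rangle:p\in G^0,\ w_p\subseteq Y\}.$$
To see that $D$ is directed, take a common extension $q\in G^0$ of two first coordinates and use $q|Y$.

For (S4), choose $p\in G^0$ with $v\subseteq w_p$. Any solution of $p$ obeys $E$ by (c), and we restrict it to $v$.

For (S5), let $\dot R$ name a $<\kappa$-closed ordering. Suppose that $\langle p_0,\dot r_0\rangle$ forces "$\dot h:\lambda\to2$ obeys $\dot E$". If $\mathrm{cof}(\lambda)<\kappa$, fix an increasing sequence of cardinals $\langle\lambda_i:i<\gamma\rangle$ cofinal in $\lambda$. We construct an increasing sequence $\langle\langle p_i,\dot r_i\rangle:i<\gamma\rangle$, together with an increasing sequence of solutions $t_i$ of $p_i$. Let $t_0$ be any solution of $p_0$. At limit stages, take the union in $P^+$ and a name for an upper bound in $\dot R$.

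Given stage $i$, let
$$Z_i=\begin{cases}\bigcup\{Y\in\mathcal Y_{p_i}:|Y|\le\lambda_i\}&\text{if }\mathrm{cof}(\lambda)<\kappa,\\ \bigcup\mathcal Y_{p_i}&\text{if }\mathrm{cof}(\lambda)>\kappa.\end{cases}$$
Since $|\mathcal Y_{p_i}|\le\kappa$, we have $|Z_i|<\lambda$ in both cases. Choose $\alpha_i\in\lambda-(Z_i\cup w_{p_i})$. Let $\langle p_{i+1},\dot r_{i+1}\rangle$ be an extension with $\alpha_i\in w_{p_{i+1}}$ which forces $\dot h(\alpha_i)=\varepsilon_i$, for some $\varepsilon_i<2$. By Lemma 1(2), extend $t_i$ to a solution $t_{i+1}$ of $p_{i+1}$ with $t_{i+1}(\alpha_i)=1-\varepsilon_i$.

Let $c$ be the constraint given by $c(\alpha_i)=1-\varepsilon_i$ for $i<\gamma$. Form the union of the $p_i$, and add to its second coordinate all restrictions of $c$ to sets of size $\gamma$. Call the result $q$.

We check that $q$ is a condition extending every $p_i$. The old constraints are handled by Lemma 1(3). Each $Y\in\mathcal Y_q$ is contained in $Z_i$ for all large $i$, so $|Y\cap\mathrm{dom}(c)|<\gamma$. Hence $b^q_Y$ obeys the new constraints. The function $\bigcup_it_i$ extends $c$, so it is a solution of $q$. Finally, $w_{p_i}\cap\mathrm{dom}(c)=\{\alpha_k:k<i\}$ has size $<\gamma$. Thus no new constraint has domain contained in $w_{p_i}$, and $E_q|w_{p_i}=E_{p_i}$.

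Let $\dot r$ be forced by $q$ to bound the $\dot r_i$. Then $\langle q,\dot r\rangle$ forces that $c\in\dot E$ and that $\dot h$ disagrees with $c$ at every point of $\mathrm{dom}(c)$. This is a contradiction. □ Lemma 3

For the rest of this section, fix any suitable $\langle P^0,P^+,\pi,\dot E\rangle$. We define two further orderings in $V[G^0]$.

The first, $P^1$, is a variant of the ordering in Section 4 of [AS2]. Its conditions are the triples $\langle v,\xi,f\rangle$ with $v\in[\lambda]^{<\kappa}$, $\xi<\kappa$ and $f:\xi\times v\to2$. We let $\langle v,\xi,f\rangle\le\langle v',\xi',f'\rangle$ iff the following hold.

1. $v\subseteq v'$, $\xi\le\xi'$ and $f\subseteq f'$.
2. For each $\eta\in[\xi,\xi')$, the function $\alpha\mapsto f'(\eta,\alpha)$ with domain $v$ obeys $E$.

Unions witness that $P^1$ is $\kappa$-directed closed. Two conditions with the same $\xi$ are compatible if their third coordinates agree on their common domain. We can enlarge $v$ freely, and we can enlarge $\xi$ by (S4). So $P^1$ adds a function $f^*:\kappa\times\lambda\to2$. For $\alpha<\lambda$, put
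$$A_\alpha=\{\eta<\kappa:f^*(\eta,\alpha)=1\}.$$

For a family $F$ with the SIP, let $M(F)$ be the generalized Mathias ordering. Its conditions are the pairs $\langle s,a\rangle$ with *stem* $s\in{}^{<\kappa}2$ and $a\in[F]^{<\kappa}$. We let $\langle s,a\rangle\le\langle s',a'\rangle$ iff $s\subseteq s'$, $a\subseteq a'$, and each $\eta\notin\mathrm{dom}(s)$ with $s'(\eta)=1$ belongs to every member of $a$. This ordering is $\kappa$-directed closed and adds a pseudo-intersection of $F$. Conditions with the same stem are compatible.

Our second ordering, $R$, is an iteration of length $\theta$ with supports of size $<\kappa$. Its first step is $P^1$. Each later step is $M(F_\beta)$ for a family $F_\beta$ of size $<\theta$ with the SIP. By (S1) and a count of names, $\theta^{<\theta}=\theta$ in $V[G^0]$. We use the usual bookkeeping, so that each such family appearing at a stage below $\theta$ is treated at a later stage, provided it still has the SIP. The chain condition in the next lemma, which applies equally to initial segments of $R$, justifies this bookkeeping.

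Let $H$ be $R$-generic over $V[G^+]$, and put
$$W=V[G^0][H],\qquad W^+=V[G^+][H].$$

**Lemma 4.** *$R$ is $\kappa$-directed closed and $\kappa^+$-c.c. in both $V[G^0]$ and $V[G^+]$. In $W$, every family of size $<\theta$ with the SIP has a pseudo-intersection, and $\mathfrak b(\kappa)=2^\kappa=\theta$.*

**Proof of Lemma 4:** Directed closure holds in $V[G^0]$ because it holds for each step. It passes to $V[G^+]$ by (S2).

Call $r\in R$ *determined* if $r|\beta$ decides the stem of $r(\beta)$ for every $\beta>0$ in the support of $r$. The determined conditions are dense. Indeed, by closure we can build an increasing sequence $\langle r_n:n<\omega\rangle$ above a given condition, such that $r_{n+1}|\beta$ decides the stem of $r_n(\beta)$ for all $\beta>0$ in the support of $r_n$. Its coordinatewise union is determined.

Two determined conditions are compatible if their first coordinates are compatible and their stems agree on their common support. In either model $\kappa$ is inaccessible. So the $\Delta$-system lemma, applied to the supports and to the sets $v$ in the first coordinates, finds such a pair among any $\kappa^+$ determined conditions.

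It follows that $R$ has a dense subset of size $\theta$ and that $2^\kappa\le\theta$ in $W$. It also follows that each family of $<\theta$ subsets of $\kappa$ in $W$ appears at a stage below $\theta$. If it has the SIP in $W$, then it has the SIP from that stage on, so it receives a pseudo-intersection.

Given $<\theta$ functions from $\kappa$ to $\kappa$, let $X$ be a pseudo-intersection of their clubs of closure points. Then $\xi\mapsto\min(X-(\xi+1))$ eventually dominates each of them. Hence $\theta\le\mathfrak b(\kappa)\le2^\kappa$. □ Lemma 4

**Lemma 5.** *In $W$, the family $\{A_\alpha:\alpha<\lambda\}$ is not measured. In particular, it is a splitting family.*

**Proof of Lemma 5:** Suppose $h:\lambda\to2$ is in $W$ and $\{A_\alpha^{h(\alpha)}:\alpha<\lambda\}$ has the SIP. Let $c\in E$. Choose $\langle v,\xi,f\rangle$ in the generic for $P^1$ with $\mathrm{dom}(c)\subseteq v$. By the SIP, some $\eta\ge\xi$ belongs to $A_\alpha^{h(\alpha)}$ for all $\alpha\in v$. Then $h(\alpha)=f^*(\eta,\alpha)$ for all $\alpha\in v$, so $h$ obeys $c$ by clause 2 of the ordering of $P^1$. Thus $h$ obeys $E$, contrary to (S5).

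If some $X\in[\kappa]^\kappa$ were split by no $A_\alpha$, we could choose $h(\alpha)$ so that $X-A_\alpha^{h(\alpha)}$ is bounded. Since $\kappa$ is regular, these sets would have the SIP. □ Lemma 5

The first part of the next proof is the argument of Lemma 7 of [AS2].

**Lemma 6.** *$W$ and $W^+$ have the same subsets of $\kappa$. The ordering $P^+*\dot R$ is $\kappa$-directed closed and preserves cofinalities. Each $F\subseteq\mathcal P(\kappa)$ in $W^+$ is contained in some $F'\in W$ with $|F'|\le|F|+\kappa^+$.*

**Proof of Lemma 6:** By Lemma 4, a subset of $\kappa$ in $W^+$ has an $R$-name in $V[G^+]$ which is coded by a subset of $\kappa\times R$ of size $\le\kappa$. By (S2), this name lies in $V[G^0]$, so its value lies in $W$.

By (S1) and Lemma 4, $P^+*\dot R$ is $\kappa$-directed closed, preserves cofinalities, and is $\kappa^{++}$-c.c. For the last assertion, enumerate $\mathcal P(\kappa)$ in $W$. The chain condition lets us cover the set of indices of members of $F$ by a set in $V$ of size at most $|F|+\kappa^+$. □ Lemma 6

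## §2 The Proof of Theorem 1

Let $V_0$ satisfy $(*)$. We first pass to a model in which the construction of Section 1 leaves all small families measured. For this we use Laver's preparation [L], modified as in [H] so that strategically closed orderings are allowed.

**Lemma 7.** *There is an extension $V$ of $V_0$ by a partial ordering of size $\kappa$ in which the following hold.*

1. *Let $Q$ be $<\kappa$-strategically closed, let $G\subseteq Q$ be $V$-generic, and let $\chi$ be a sufficiently large cardinal. In some extension $V[G][K]$ of $V[G]$ by $\chi$-strategically closed forcing, there is an elementary $j:V\to N$ with critical point $\kappa$ such that $j(\kappa)>\chi$ and $N$ is closed under $\chi$-sequences in $V[G][K]$.*
2. *$\kappa$ is supercompact, and it remains so after any $\kappa$-directed closed forcing.*

**Proof of Lemma 7:** By [L], there is $\ell:\kappa\to V_\kappa$ in $V_0$ with the following property. For every $x$ and every sufficiently large $\chi$, some $\chi$-supercompactness embedding $j:V_0\to N_0$ satisfies $j(\ell)(\kappa)=x$.

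Define an Easton support iteration $L$ of length $\kappa$. Stage $\delta$ is trivial unless $\delta$ is inaccessible, $\ell''\delta\subseteq V_\delta$, and $\ell(\delta)=\langle\dot Q,\chi\rangle$ for some name $\dot Q$ for a $<\delta$-strategically closed ordering. In that case we force with $\dot Q$. Let $V=V_0[G_L]$, where $G_L\subseteq L$ is generic.

For 1, take a name $\dot Q$ for $Q$ which is forced to be $<\kappa$-strategically closed. Choose $j$ with $j(\ell)(\kappa)=\langle\dot Q,\chi\rangle$. Then $j(L)=L*\dot Q*\dot T$, and all nontrivial stages of $T$ lie above $\chi$. So $T$ is $\chi$-strategically closed in $N_0[G_L*G]$. Since $L*\dot Q$ has size $\le\chi$, this model is closed under $\chi$-sequences in $V[G]$. Hence $T$ is $\chi$-strategically closed in $V[G]$ as well.

Let $K\subseteq T$ be $V[G]$-generic. As $j$ fixes each element of $L$, it lifts to $j:V\to N=N_0[G_L*G*K]$. Every $\chi$-sequence of ordinals in $V[G][K]$ lies in $V[G]$, and therefore in $N$. This gives the closure of $N$.

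For 2, let $Q$ be $\kappa$-directed closed, possibly trivial, and let $\eta\ge\kappa$. Apply 1 with $\chi\ge(2^{\eta^{<\kappa}})^{V[G]}$. The set $j''G$ belongs to $N$, is directed, and has size $<j(\kappa)$ there. So it has an upper bound in $j(Q)$. Force with $j(Q)$ over $V[G][K]$ above this bound, and lift $j$ to $V[G]$. The derived normal measure on $P_\kappa(\eta)$ is a set of at most $\chi$ elements of $V[G]$. It lies in a $\chi$-strategically closed extension of $V[G]$, so it lies in $V[G]$. □ Lemma 7

In $V$, cardinals and cofinalities $\ge\kappa$ are as in $V_0$, and GCH holds at and above $\kappa$. So Section 1 applies. Fix any suitable $\langle P^0,P^+,\pi,\dot E\rangle$ in $V$, and form $W$ and $W^+$.

By Lemma 5, $\kappa$ is not measurable in $W$, so we cannot expect a master condition for the whole generic. The next lemma uses (S3) to find one for any small part of it.

**Lemma 8.** *In $W$, every family of fewer than $\lambda$ subsets of $\kappa$ is measured.*

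**Proof of Lemma 8:** Let $Q=P^0*\dot R$ and $G=G^0*H$. By (S1) and Lemma 4, $Q$ is $<\kappa$-strategically closed and $\kappa^{++}$-c.c.

By the restrictions on $\lambda$ in $(*)$, the given family has size at most $\mu$ for some cardinal $\mu$ with $\kappa^+\le\mu<\lambda$ and $\mathrm{cof}(\mu)\ge\kappa$. Then $\mu^{<\kappa}=\mu$ in $V$. Let $\langle\dot C_\eta:\eta<\mu\rangle\in V$ be a sequence of names for subsets of $\kappa$ whose values include the family.

For each partial function $y$ from $\mu$ to $2$ of size $<\kappa$, let $\dot I_y$ name
$$\bigcap\{\dot C_\eta^{\,y(\eta)}:\eta\in\mathrm{dom}(y)\}.$$
There are $\mu$ such functions $y$, and they are the same in $V$ and $W$. For each $y$, choose a maximal antichain each of whose members either forces $\dot I_y$ to be unbounded or forces $\dot I_y\subseteq\xi$ for a specific $\xi<\kappa$.

In $V$, let $X'\subseteq Q$ be a set of size $\le\mu$ which contains these antichains and has the following closure property. Whenever $q,q'\in X'$, the set $X'$ contains a maximal antichain among the common extensions of $q$ and $q'$. Such a set exists because antichains have size $\le\kappa^+\le\mu$. The closure property ensures that $G\cap X'$ is directed.

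Let $X$ be the set of first coordinates of members of $X'$, and let $D\in V[G^0]$ be given by (S3). Take $K$ and $j:V\to N$ as in Lemma 7(1), with $\chi$ larger than $\theta$ and $|Q|$. The closure of $N$ puts $j''D$, $j''(G\cap X')$ and $\langle j(\dot C_\eta):\eta<\mu\rangle$ in $N$, where they have size $<j(\kappa)$.

The set $j''D$ is directed, so it has an upper bound $x^*\in j(P^+)$. Put $p^*=j(\pi)(x^*)$. Then $p^*\ge j(p)$ for every $p\in G^0\cap X$. Since $G\cap X'$ is directed, $p^*$ forces that
$$\{j(\dot r):\langle p,\dot r\rangle\in G\cap X'\}$$
is a directed subset of $j(\dot R)$ of size $<j(\kappa)$. Let $\dot r^*$ name an upper bound. Then $\langle p^*,\dot r^*\rangle$ extends every member of $j''(G\cap X')$.

In $N$, the ordering $j(Q)$ is $<j(\kappa)$-strategically closed. So some $m\ge\langle p^*,\dot r^*\rangle$ decides "$\kappa\in j(\dot C_\eta)$" for every $\eta<\mu$. Let $u(\eta)=1$ if the decision is positive, and $u(\eta)=0$ otherwise. Since $K$ adds no $\chi$-sequences of ordinals, $u\in W$.

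Let $y\subseteq u$ have size $<\kappa$. Then $y\in V$ and $j(y)=j''y$, so $m$ forces $\kappa\in j(\dot I_y)$. Suppose $I_y$ were bounded in $W$. Then some $q\in G\cap X'$ would force $\dot I_y\subseteq\xi$ for some $\xi<\kappa$. As $m\ge j(q)$ and $j(\xi)=\xi$, the condition $m$ would force $j(\dot I_y)\subseteq\xi$, a contradiction. Therefore $\{C_\eta^{u(\eta)}:\eta<\mu\}$ has the SIP. □ Lemma 8

**Lemma 9.** *In both $W$ and $W^+$, we have $\mathfrak s(\kappa)=\lambda$ and $\mathfrak b(\kappa)=2^\kappa=\theta$. In $W^+$, $\kappa$ is supercompact.*

**Proof of Lemma 9:** Let $F\in W$ be a family of $<\lambda$ subsets of $\kappa$. By Lemma 8, $\{A^{u(A)}:A\in F\}$ has the SIP for some $u\in W$. By Lemma 4, it has a pseudo-intersection, and no member of $F$ splits this set. Together with Lemmas 4 and 5, this gives the values in $W$.

By Lemma 6, $W^+$ has the same cardinals and the same subsets of $\kappa$ as $W$. So in $W^+$, the family $\{A_\alpha:\alpha<\lambda\}$ is still splitting, and $2^\kappa=\theta$.

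Since $\kappa^+<\lambda$, each family of $<\lambda$ subsets of $\kappa$ in $W^+$ is contained in such a family from $W$. It is therefore not splitting. In the same way, coding functions by subsets of $\kappa$, each family of $<\theta$ functions from $\kappa$ to $\kappa$ in $W^+$ is contained in such a family from $W$. It is therefore bounded.

Finally, $W^+$ is a $\kappa$-directed closed extension of $V$ by Lemma 6. So $\kappa$ is supercompact there by Lemma 7(2). □ Lemma 9

When $\mathrm{cof}(\lambda)\ne\kappa$, Lemma 3 provides suitable orderings. By Lemmas 6 and 9, the resulting model $W^+$ is as required. □ Theorem 1

## §3 The Proofs of Theorems 2 and 3

Work in the model $V$ of Lemma 7, and assume $\mathrm{cof}(\lambda)=\kappa$. Thus $\gamma=\omega$. Fix a strictly increasing sequence $\langle\lambda_l:l<\kappa\rangle$ of cardinals above $\kappa^+$ which is cofinal in $\lambda$. Each $\lambda_l$, viewed as a set, belongs to $J$. By Section 2, it is enough to find suitable orderings.

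Those of Lemma 3 will not do. They leave $\kappa$ measurable, and the pointwise limit of $\langle b_{\lambda_l}:l<\kappa\rangle$ along a measure on $\kappa$ obeys $E$. We therefore add the functions $b_{\lambda_l}$ with conditions of size $<\kappa$. The object withheld from $V[G^0]$ will now be a function telling us which $b_{\lambda_l}$ to consult at each point. This function can still be added with conditions of size $\kappa$.

The *selector scheme* $\mathrm{sel}$ has $\nu=\kappa^+$ and $\Sigma_\alpha=\{l<\kappa:\alpha<\lambda_l\}$. An assignment obeys $c$ in this scheme iff it takes only finitely many values on $\mathrm{dom}(c)$. Properties (a) and (b) are clear. We use the letter $d$ for conditions in $B^0_{\mathrm{sel}}$ and $k$ for their solutions. We write $k_Y$ in place of $b_Y$ for this scheme.

Let $P^0$ consist of the pairs $\langle d,p\rangle$ with the following properties.

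1. $d\in B^0_{\mathrm{sel}}$ and $p\in B^0_{\mathrm{bin}(\kappa)}$.
2. $w_p\subseteq w_d$ and $E_p\subseteq E_d$.

Let $P^+$ consist of the triples $\langle d,k,p\rangle$ with the following properties.

1. $\langle d,p\rangle\in P^0$, and $k$ is a solution of $d$.
2. $\lambda_{k(\alpha)}\in\mathcal Y_p$ for every $\alpha\in w_p$.

Both are ordered coordinatewise. Put $\pi(\langle d,k,p\rangle)=\langle d,p\rangle$, and let $\dot E$ name $\bigcup\{E_p:\langle d,p\rangle\in G^0\}$.

**Lemma 10.** *$\pi$ is a projection, and (S1) and (S2) hold.*

**Proof of Lemma 10:** Let $\langle d,p\rangle\in P^0$, and let $k$ be a solution of $d$. By Lemma 1(1), we can enlarge $\mathcal Y_p$, without changing $w_p$ or $E_p$, so as to obtain an element of $P^+$. Together with Lemma 1(2), this shows that $\pi$ is a projection. Both orderings have size $\le\theta$.

Let $\langle d,k,p\rangle$ be the coordinatewise union of a directed subset of $P^+$ of size $<\kappa$. By Lemma 1(3), it is an upper bound in $P^+$ provided that $p$ has a solution. Clause 2 in the definition of $P^+$ passes to the union, so we may define
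$$t(\alpha)=b^p_{\lambda_{k(\alpha)}}(\alpha)\qquad(\alpha\in w_p).$$
If $c\in E_p$, then $c\in E_d$, so $k$ takes finitely many values on $\mathrm{dom}(c)$. Thus $t|\mathrm{dom}(c)$ is contained in the union of finitely many of the functions $b^p_Y$. Each of these disagrees with $c$ only finitely often, so the same is true of $t$. Hence $t$ is a solution of $p$, and $P^+$ is $\kappa$-directed closed.

Let $g\subseteq B^+_{\mathrm{sel}}$ be generic, let $E^*=\bigcup\{E_d:\langle d,k\rangle\in g\}$, and put
$$C=\{p\in B^0_{\mathrm{bin}(\kappa)}:E_p\subseteq E^*\}.$$
The ordering $B^0_{\mathrm{bin}(\kappa)}$ here is the one defined in $V$. When $w_p\subseteq w_d$, the condition $\langle d,k\rangle$ forces $p\in\dot C$ iff $E_p\subseteq E_d$. By Lemma 1(1), $P^+$ is therefore a dense subset of $B^+_{\mathrm{sel}}*\dot C$.

By Lemmas 1 and 2, $B^+_{\mathrm{sel}}$ is $\kappa^+$-directed closed and $\kappa^{++}$-c.c. Lemma 2, applied to $\mathrm{bin}(\kappa)$ in $V[g]$, shows that $C$ is $\kappa^+$-c.c. there. Indeed, the common extension it provides has no new constraints, and so belongs to $C$. It follows that $P^+$ is $\kappa^{++}$-c.c. and preserves cofinalities above $\kappa$. It preserves the others by closure. This gives (S1).

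A $\kappa$-sequence of ordinals in $V[G^+]$ has a $C$-name in $V[g]$ which is coded by a set of at most $\kappa$ elements of $V$. This set lies in $V$. The generic for $C$ is $\{p:\langle d,p\rangle\in G^0\text{ for some }d\}$, which lies in $V[G^0]$. This gives (S2). □ Lemma 10

**Lemma 11.** *(S3) and (S4) hold.*

**Proof of Lemma 11:** Given $X$ as in (S3), let $Y=\bigcup\{w_d:\langle d,p\rangle\in X\}\in J$. Let $k_Y\in V[G^0]$ be the assignment on $Y$ added by the first coordinates. Put
$$D=\{\langle d,k_Y|w_d,p\rangle\in P^+:\langle d,p\rangle\in G^0,\ w_d\subseteq Y\}.$$

Suppose $\langle d_1,p_1\rangle,\langle d_2,p_2\rangle\in G^0$ and $w_{d_1}\cup w_{d_2}\subseteq Y$. By Lemma 1(1) and genericity, they have a common extension $\langle d,p\rangle\in G^0$ such that $Y\in\mathcal Y_d$ and $\lambda_{k^d_Y(\alpha)}\in\mathcal Y_p$ for all $\alpha\in w_p\cap Y$. By Lemma 1(4), $\langle d|Y,p|Y\rangle$ lies in $G^0$ and still extends both conditions. Moreover, $\langle d|Y,k^d_Y,p|Y\rangle\in D$. This shows that $D$ is directed, and that each element of $G^0\cap X$ is extended by the projection of an element of $D$.

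For (S4), choose $\langle d,p\rangle\in G^0$ with $v\subseteq w_p$. The set $E$ is hereditary and $E|w_p=E_p$. By (c), any solution of $p$ obeys $E$, and we restrict it to $v$. □ Lemma 11

**Lemma 12.** *(S5) holds.*

**Proof of Lemma 12:** Let $\dot R$ name a $<\kappa$-closed ordering. Suppose that $\langle d_0,p_0,\dot r_0\rangle\in P^0*\dot R$ forces "$\dot h:\lambda\to2$ obeys $\dot E$". For $Y\in J$, let $l(Y)$ be the least $l$ with $|Y|\le\lambda_l$.

We construct an increasing sequence $\langle\langle d_n,p_n,\dot r_n\rangle:n<\omega\rangle$. Along with it, we construct increasing sequences of solutions $k_n$ of $d_n$ and $t_n$ of $p_n$, starting with arbitrary $k_0$ and $t_0$.

Suppose stage $n$ is given. Since $|\mathcal Y_{p_n}|<\kappa$, there is $l_n<\kappa$ with $l(Y)\le l_n$ for all $Y\in\mathcal Y_{p_n}$. The set
$$w_{d_n}\cup\bigcup\{Y\in\mathcal Y_{d_n}\cup\mathcal Y_{p_n}:l(Y)\le l_n\}$$
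has size at most $\lambda_{l_n}$. Choose $\alpha_n<\lambda_{l_n+1}$ outside it.

No member of $\mathcal Y_{p_n}$ contains $\alpha_n$. If $Y\in\mathcal Y_{d_n}$ contains $\alpha_n$, then $l(Y)>l_n$, and so $l(Y)\in\Sigma_{\alpha_n}$. Using Lemma 1(1), add the point $\alpha_n$ to both $d_n$ and $p_n$, setting
$$k_Y(\alpha_n)=l(Y)\quad\text{for all }Y\in\mathcal Y_{d_n}\text{ with }\alpha_n\in Y.$$
Then extend further to a condition $\langle d_{n+1},p_{n+1},\dot r_{n+1}\rangle$ which forces $\dot h(\alpha_n)=\varepsilon_n$, for some $\varepsilon_n<2$. By Lemma 1(2), extend $k_n$ and $t_n$ to solutions $k_{n+1}$ and $t_{n+1}$, with $t_{n+1}(\alpha_n)=1-\varepsilon_n$.

Let $c(\alpha_n)=1-\varepsilon_n$ for $n<\omega$. Form the union of the $d_n$ and the union of the $p_n$. Add all infinite restrictions of $c$ to the constraints of each, and call the results $d$ and $p$. We check that these are conditions. By Lemma 1(3), the unions of the assignments $b_Y$, $k_Y$, $t_n$ and $k_n$ obey the old constraints.

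If $Y\in\mathcal Y_{p_n}$, then $Y$ contains no $\alpha_m$ with $m\ge n$. So $b^p_Y$ obeys the new constraints. The function $\bigcup_nt_n$ extends $c$, so it is a solution of $p$.

If $Y\in\mathcal Y_{d_n}$, then $k^d_Y(\alpha_m)=l(Y)$ whenever $m\ge n$ and $\alpha_m\in Y$. So $k^d_Y$ takes finitely many values on $\mathrm{dom}(c)$, and it obeys the new constraints.

To find a solution of $d$, let $l^*=\sup_n(l_n+1)<\kappa$. Then $l^*\in\Sigma_{\alpha_n}$ for every $n$. Change $\bigcup_nk_n$ so that it has the constant value $l^*$ on $\mathrm{dom}(c)$. The resulting assignment obeys the new constraints. The domain of an old constraint is contained in some $w_{d_n}$, so only finitely many values on it have changed. Hence the assignment obeys the old constraints too.

Thus $\langle d,p\rangle\in P^0$. No new constraint has domain contained in any $w_{d_n}$, so $\langle d,p\rangle$ extends every $\langle d_n,p_n\rangle$. Let $\dot r$ name an upper bound for the $\dot r_n$. Then $\langle d,p,\dot r\rangle$ forces that $c\in\dot E$ and that $\dot h$ disagrees with $c$ everywhere on $\mathrm{dom}(c)$. This is a contradiction. □ Lemma 12

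By Lemmas 10–12, these orderings are suitable. By Lemmas 6 and 9, the resulting model $W^+$ is as required. □ Theorem 2

For Theorem 3, take the suitable orderings of Lemma 3 or of Lemmas 10–12, according to the cofinality of $\lambda$. Use the model $W$ in place of $W^+$. By Lemmas 5 and 8, $\lambda$ is the least size of a family in $W$ which is not measured. The remaining assertions are contained in Lemmas 4, 6 and 9. □ Theorem 3

## §4 Concluding Remarks

The cardinals $\lambda>\kappa$ excluded by $(*)$ are all regular, so they are covered by Kamo's theorem. In the present notation, take $\theta=\lambda$ and force over the model $V$ of Lemma 7 with the Mathias iteration alone. Then $\kappa$ remains supercompact, so every family is measured, and the proof of Lemma 4 gives $\mathfrak s(\kappa)=2^\kappa=\lambda$. Thus, over a model of GCH in which $\kappa$ is supercompact, *every* cardinal above $\kappa$ can be made the value of $\mathfrak s(\kappa)$ while $\kappa$ stays supercompact and cardinals $\ge\kappa$ are preserved. By Suzuki's theorem, no other value is possible.

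We leave two questions open. First, suppose $\lambda=\mu^+$ with $\mathrm{cof}(\mu)<\kappa<\mu$. Can $\mathfrak s(\kappa)=\lambda<\mathfrak b(\kappa)$? The proof of Lemma 8 does not apply, because a family of size $\mu$ then gives rise to $\lambda$ many intersections of fewer than $\kappa$ sets.

Second, what is the consistency strength of $\mathfrak s(\kappa)=\kappa^{+\omega}$ for a regular uncountable $\kappa$? In view of [BG], it may be far below that of a supercompact cardinal.
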